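\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{prp}{\textsc{Proposition}}
\newtheorem{rmk}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\title{An elementary proof of near-optimal estimation of the unseen
under regularly varying tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After $n$ draws from a population, how many new species will $\lambda n$
further draws reveal? For populations with regularly varying tails of index
$\alpha\in(0,1)$, Favaro and Naulet proved that a plug-in maximum likelihood
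estimator of this number is minimax optimal up to a power of $\log n$. We give
a short, self-contained proof of their upper and lower bounds, for the same
estimator and the same class of distributions. The upper bounds follow from one
moment inequality for occupancy counts and a telescoping sum. The lower bounds
follow by comparing two deterministic distributions, so that Poisson-Kingman
priors are not needed. The argument also improves the lower bounds by a factor
$(\log n)^{3-\alpha}$, and it extends the lower bound for the unseen from
$\lambda\ge n^{b}$ to $\lambda\ge(\log n)^2$.
\end{abstract}

\noindent\textit{MSC:} Primary 62G05; secondary 62C20.\\
\textit{Keywords:} minimax estimation; Multinomial model; regularly varying
tails; tail-index; two-point method; unseen-species problem.

\section{Introduction}

The unseen-species problem goes back to Fisher, Corbet and Williams
\cite{FCW}, Good and Toulmin \cite{GT}, and Efron and Thisted \cite{ET}. Let
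$X_1,X_2,\dots$ be independent draws from an unknown distribution
$p=(p_j)_{j\ge1}$ on a countable set of species. Having observed
$X_1,\dots,X_n$, one has to predict
\[
U_{n,\lambda n}=\bigl|\{X_{n+1},\dots,X_{n+\lambda n}\}\setminus
\{X_1,\dots,X_n\}\bigr|.
\]
Without assumptions on $p$, the limit of consistent prediction is
$\lambda\asymp\log n$ (Orlitsky, Suresh and Wu \cite{OSW}). Favaro and Naulet
\cite{FN} showed that a power-law tail allows one to go much further. Put
\[
\bar F_p(x)=|\{j:p_j>x\}|,\qquad h_\alpha(x)=\sqrt{x^{-\alpha}\log(e/x)}.
\]
Their class $\cP(\alpha,L,L')$, for $\alpha\in(0,1)$ and $L,L'>0$, consists of
the distributions $p$ such that
\begin{equation}\label{class}
|\bar F_p(x)-Lx^{-\alpha}|\le L'h_\alpha(x),\qquad 0<x<1.
\end{equation}
They estimate $\alpha$ by maximum likelihood in the stable Poisson-Kingman
partition model, and deduce a plug-in estimator of $U_{n,\lambda n}$. Their main
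result has two halves. The squared error of this estimator, normalized by
$(\lambda n)^{2\alpha}$, is at most of order
$\min\{1,n^{-\alpha}(\log n)(\log\lambda)^2\}$. Conversely, when
$\log\lambda\ge b\log n$, no estimator improves on the order
$\min\{1,n^{-\alpha}(\log n)^{-2}(\log\lambda)^2\}$. Each half has a
counterpart for the tail-index $\alpha$.

Several later works bear on the upper bounds. Franssen and van der Vaart
\cite{FV} proved asymptotic normality, at a fixed $p$, of the maximum likelihood
estimator in the larger Pitman-Yor model; see also Balocchi, Favaro and Naulet
\cite{BFN}. Eriksson \cite{Eri} obtained the rate of \cite{FN} under Poisson
sampling for a different estimator, based on the proportion of singletons, by
means of concentration inequalities from Stein's method. For the lower bounds,
which take up the larger part of the proofs in \cite{FN}, we know of no argument
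other than the original one.

\subsection{Our contributions}

We prove both halves directly, and we use no result of \cite{FN}. The proof has
three ingredients: i) an $L^2$ bound for the number of species seen at least $k$
times, which holds for all $k\le n$ and decays like $k^{-\alpha/2}$; ii) a
deterministic bound for the error of the maximum likelihood estimator in terms
of the score at the true $\alpha$, which is controlled by i) and the triangle
inequality; iii) a perturbation of $p$ that raises its masses below
$1/(n\log n)$ to a power slightly larger than one. The perturbation changes the
tail-index and cannot be detected reliably from $n$ draws. It yields both lower
bounds.

Several ideas are borrowed. From \cite{FN} we take the estimators, the Beta
integral for the mean occupancy counts, the cancellation of the leading term of
the score, and the passage from the upper bound for $\alpha$ to the one for
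$U_{n,\lambda n}$. Negative dependence is a standard tool for occupancy counts
(Dubhashi and Ranjan \cite{DR}; Ben-Hamou, Boucheron and Ohannessian
\cite{BBO}). The lower bounds use Le Cam's two-point method
\cite[Chapter 2]{Tsy}. Comparing laws whose exponents differ only beyond a
threshold is a classical device of extreme value theory; see Hall and Welsh
\cite{HW}, Novak \cite{Nov}, and Carpentier and Kim \cite{CK}. A related
``double Zipf'' law appears in the simulations of \cite{FN}. Our observation is
that this device suffices for the unseen-species problem, even when the
estimator is allowed to see the species labels.

\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the notation and states the moment inequality.
Section~\ref{sec:results} states the upper and lower bounds, and
Section~\ref{sec:disc} compares the proof with the original one. The proofs are
in Appendices~\ref{app:upper}--\ref{app:unseen}. Appendix~\ref{app:ex}, which
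the proofs do not use, shows that two conditions left implicit in \cite{FN}
cannot be dropped.

\section{The Multinomial model for $U_{n,\lambda n}$ and preliminaries}
\label{sec:model}

Fix $0<\underline\alpha<\overline\alpha<1$ and $\overline L>0$, and let
$\bA=(\underline\alpha,\overline\alpha)\times(0,\overline L)^2$. The model
$\cM$ is the set of all $(\alpha,L,L',p)$ with $(\alpha,L,L')\in\bA$ and
$p\in\cP(\alpha,L,L')$, and $\cM(\underline L)$ is the subset on which
$L\ge\underline L$. We write $\PP_p$, $\EE_p$ and $\|\cdot\|_2$ for probability,
expectation and $L^2$ norm under sampling from $p$. Unless stated otherwise, the
constants in $\lesssim$ and $O(\cdot)$ depend only on $\bA$. Since
$\log(e/x)\le x^{-\alpha}/\alpha$, condition \eqref{class} gives
\begin{equation}\label{crude}
\bar F_p(x)\lesssim x^{-\alpha},\qquad 0<x<1.
\end{equation}

Let $C_{n,k}$ be the number of species that occur at least $k$ times among
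$X_1,\dots,X_n$, and let $K_n=C_{n,1}$. These are functions of the partition
$\Pi_n$ of $\{1,\dots,n\}$ induced by the sample. Throughout, $\lambda\ge1$, the
number $\lambda n$ is an integer, and $N=(1+\lambda)n$, so that
$U_{n,\lambda n}=K_N-K_n$. We put
\[
r_n=\sqrt{\frac{\log n}{n^{\alpha}}},\qquad
b_{n,k}=\prod_{i=k}^n\frac{i}{i-\alpha}
=\frac{\Gamma(n+1)}{\Gamma(n+1-\alpha)}\cdot\frac{\Gamma(k-\alpha)}{\Gamma(k)}.
\]
The next lemma is a quantitative form of the classical occupancy asymptotics
(Karlin \cite{Kar}; Gnedin, Hansen and Pitman \cite{GHP}). It is all that we
need to know about the counts.

\begin{lem}\label{lem}
For all $(\alpha,L,L',p)\in\cM$, $n\ge2$ and $1\le k\le n$,
\begin{align}
\|C_{n,k}-Lb_{n,k}\|_2&\lesssim k^{-\alpha/2}\,n^\alpha r_n,\label{counts}\\
\|K_n-L\Gamma(1-\alpha)n^\alpha\|_2&\lesssim n^\alpha r_n.\label{distinct}
\end{align}
\end{lem}

\section{Near-optimal estimation of $U_{n,\lambda n}$}\label{sec:results}

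In the stable Poisson-Kingman model of index $a$, the likelihood of $\Pi_n$ is
proportional to $a^{K_n-1}\prod_{k<n}(k-a)^{C_{n,k+1}}$
\cite[Theorem 3.2]{Pit}. This formula serves only to motivate the score
\[
S_n(a)=\frac{K_n-1}{a}-\sum_{k=1}^{n-1}\frac{C_{n,k+1}}{k-a},\qquad 0<a<1.
\]
If $1<K_n<n$, then $C_{n,2}\ge1$ and $S_n$ decreases strictly from $+\infty$ to
$-\infty$. The estimator $\hat\alpha_n$ of \cite{FN} is its unique zero. As in
\cite{FN}, $\hat\alpha_n=0$ if $K_n=1$, and $\hat\alpha_n=1$ if $K_n=n$.

\begin{thm}\label{thm:alpha}
There is a constant $D$, depending only on $\bA$, such that for all $n\ge2$ and
all $(\alpha,L,L',p)\in\cM$,
\[
\EE_p\bigl[(\hat\alpha_n-\alpha)^2\bigr]\le\frac{D\log n}{L^2n^\alpha}.
\]
\end{thm}

The estimator of the unseen and the loss are also those of \cite{FN}: for an
arbitrary constant $C>0$,
\[
\hat U_{n,\lambda n}=K_n\bigl((1+\lambda)^{\hat\alpha_n}-1\bigr)\,
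\ind\Bigl\{\log\lambda\le C\sqrt{n^{\hat\alpha_n}/\log n}\Bigr\},
\qquad
\ell_\alpha(u,v)=\frac{(u-v)^2}{(\lambda n)^{2\alpha}}.
\]

\begin{thm}\label{thm:unseen}
For all $\underline L>0$ and $\varepsilon>0$ there is a constant $D$ such that
\[
\limsup_{n\to\infty}\ \sup_{\lambda\ge1}\ \sup_{\cM(\underline L)}
\PP_p\Bigl(\ell_\alpha(\hat U_{n,\lambda n},U_{n,\lambda n})>
D\min\Bigl\{1,\frac{(\log n)\log^2(1+\lambda)}{n^\alpha}\Bigr\}\Bigr)
\le\varepsilon.
\]
\end{thm}

\begin{rmk}\label{rmk}
Theorem~\ref{thm:alpha} with Markov's inequality, and
Theorem~\ref{thm:unseen}, give Theorems 2 and 3 of \cite{FN}, with two
conditions made explicit. First, $L$ is bounded away from zero. The statements
in \cite{FN} take the supremum over all of $\cM$, but the proofs there produce a
factor $L'/L$. Second, $\log(1+\lambda)$ may be replaced by $\log\lambda$, as is
done in \cite{FN}, provided that $\lambda$ is bounded away from one.
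Appendix~\ref{app:ex} shows that the upper bounds are false without these
conditions.
\end{rmk}

\subsection{Optimality of $\hat\alpha_n$ and $\hat U_{n,\lambda n}$}

For the lower bounds we assume only that $\cM$ is not empty. This holds, for
instance, whenever $\overline L>1$ (Appendix~\ref{app:ex}). Fix any
$(\alpha,L,L',p)\in\cM$ and a constant $c\in(0,1)$. For large $n$, put
\[
t=\frac1{n\log n},\qquad \delta=c\sqrt{t^\alpha\log n},\qquad
\beta=\alpha-\delta,
\]
and define a second distribution $q$ by
\[
w_j=p_j\min\{1,p_j/t\}^{\delta/\beta},\qquad Z=\sum_{j\ge1}w_j,\qquad
q_j=\frac{w_j}{Z}.
\]

\begin{prp}\label{prp}
Let $\varepsilon>0$. If $c$ is small enough, then for all large $n$:
\begin{itemize}
\item[i)] $e^{-\delta}\le Z\le1$ and
$\|p^{\otimes n}-q^{\otimes n}\|_{\TV}\le\varepsilon$;
\item[ii)] $(\beta,L_q,L_q',q)\in\cM$ for $L_q=Lt^{-\delta}Z^{-\beta}$ and some
$L_q'$.
\end{itemize}
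\end{prp}

The pair $(p,q)$ gives the next two theorems. In both, the infimum is over all
real functions of $(X_1,\dots,X_n)$, which include the functions of $\Pi_n$.

\begin{thm}\label{thm:lowalpha}
Suppose that $\cM\ne\emptyset$. For every $\varepsilon>0$ there is $D>0$ such
that
\[
\liminf_{n\to\infty}\ \inf_{\tilde\alpha}\ \sup_{\cM}\
\PP_p\Bigl((\tilde\alpha-\alpha)^2\ge
\frac{D(\log n)^{1-\alpha}}{n^\alpha}\Bigr)\ge\frac12-\varepsilon.
\]
\end{thm}

\begin{thm}\label{thm:lowunseen}
Suppose that $\cM\ne\emptyset$. For every $\varepsilon>0$ there is $D>0$ such
that
\[
\liminf_{n\to\infty}\inf_{\lambda\ge(\log n)^2}\inf_{\tilde U}\,\sup_{\cM}\,
\PP_p\Bigl(\ell_\alpha(\tilde U,U_{n,\lambda n})\ge
D\min\Bigl\{1,\frac{(\log n)^{1-\alpha}(\log\lambda)^2}{n^\alpha}\Bigr\}\Bigr)
\ge\frac12-\varepsilon.
\]
\end{thm}

These statements imply Theorems 5 and 6 of \cite{FN}. The latter have
$(\log n)^{-2}$ in place of $(\log n)^{1-\alpha}$, probabilities $1/4$ and $1/8$
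in place of $1/2-\varepsilon$, and $\lambda\ge n^b$ in place of
$\lambda\ge(\log n)^2$.

\section{Discussion}\label{sec:disc}

The upper bounds of \cite{FN} are proved by locating the zero of the expected
score and then showing that $\hat\alpha_n$ concentrates around it. This calls
for uniform asymptotics of two integrals, and for Efron-Stein bounds on the
counts and on the score. Here the score is evaluated only at $\alpha$, and the
factor $k^{-\alpha/2}$ in \eqref{counts} lets us bound it term by term.

The larger saving is in the lower bounds. The original proof needs a
Kullback-Leibler bound for Poisson-Kingman partitions, obtained from a latent
variable and Palm calculus. It also needs moments of stable laws, a uniform
fluctuation bound for Poisson processes, and a four-step reduction from the
unseen to the tail-index. With deterministic hypotheses the two sampling laws
are product measures, membership in the class is a change of variable, and the
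two values of $K_N$ are read off from \eqref{distinct}. None of those tools is
then required.

Since $p$ is arbitrary in Proposition~\ref{prp}, the lower bounds hold locally
around every point of the model. Thus $\hat U_{n,\lambda n}$ is consistent when
$\log\lambda=o(n^{\alpha/2}(\log n)^{-1/2})$, and no estimator is uniformly
consistent near $p$ when
$\log\lambda\ge n^{\alpha/2}(\log n)^{-(1-\alpha)/2}$. As in the theorems of
\cite{FN}, optimality is up to a logarithmic factor. For the squared loss this
factor is now $(\log n)^\alpha$ instead of $(\log n)^3$. We do not determine the
exact minimax rate.

\appendix
\numberwithin{equation}{section}

\section{Upper bounds for the tail-index and the unseen}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem}}

Let $Y_j$ be the number of occurrences of species $j$ among $X_1,\dots,X_n$, and
let $V_1<\dots<V_n$ be the order statistics of $n$ independent uniform variables
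on $(0,1)$. Then $\PP_p(Y_j\ge k)=\PP(V_k<p_j)$, and $V_k$ has the
$\mathrm{Beta}(k,n-k+1)$ law. Hence
\[
\EE_p[C_{n,k}]=\EE[\bar F_p(V_k)],\qquad \EE[V_k^{-\alpha}]=b_{n,k}.
\]
The variable $-\log V_1$ is the maximum of $n$ standard exponential variables,
so its mean is $\sum_{i\le n}1/i\le1+\log n$. By \eqref{class}, the
Cauchy-Schwarz inequality and $V_k\ge V_1$,
\[
|\EE_p[C_{n,k}]-Lb_{n,k}|\le L'\,\EE[h_\alpha(V_k)]
\le L'\sqrt{b_{n,k}(2+\log n)}.
\]
For $i\ne j$, the law of $Y_j$ given $Y_i=y$ is
$\mathrm{Binomial}(n-y,p_j/(1-p_i))$, which decreases stochastically in $y$. The
indicators $\ind\{Y_j\ge k\}$ therefore have non-positive covariances. Their sum
is $C_{n,k}$, so \eqref{crude} gives
\[
\mathrm{var}_p(C_{n,k})\le\EE_p[C_{n,k}]\lesssim b_{n,k}.
\]
By Stirling's formula, $b_{n,k}\lesssim(n/k)^\alpha$ and
$b_{n,1}=\Gamma(1-\alpha)n^\alpha+O(1)$. The first estimate and the last two
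displays give \eqref{counts}. The second estimate then gives \eqref{distinct}.
\qed

\subsection{Proof of Theorem~\ref{thm:alpha}}

For every sample,
\[
(K_n-1)\,|\hat\alpha_n-\alpha|\le|S_n(\alpha)|.
\]
If $1<K_n<n$, this follows from $S_n(\hat\alpha_n)=0$ and $S_n'\le-(K_n-1)$. If
$K_n=1$ it is trivial, and if $K_n=n$ it holds because
$S_n(\alpha)=(n-1)/\alpha$. Write $\Delta_k=C_{n,k}-Lb_{n,k}$. Since
$Lb_{n,1}=(K_n-1)+1-\Delta_1$ and $|\hat\alpha_n-\alpha|\le1$, we obtain
\begin{equation}\label{basic}
Lb_{n,1}|\hat\alpha_n-\alpha|\le|S_n(\alpha)|+1+|\Delta_1|.
\end{equation}
Now substitute $C_{n,k}=Lb_{n,k}+\Delta_k$ in the score. The deterministic terms
telescope, because $\frac{\alpha}{k-\alpha}b_{n,k+1}=b_{n,k}-b_{n,k+1}$, and we
are left with
\[
\alpha S_n(\alpha)=\frac{Ln}{n-\alpha}-1+\Delta_1
-\sum_{k=1}^{n-1}\frac{\alpha}{k-\alpha}\Delta_{k+1}.
\]
By \eqref{counts} and the triangle inequality,
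\[
\|S_n(\alpha)\|_2\lesssim1+n^\alpha r_n\sum_{k\ge1}k^{-1-\alpha/2}
\lesssim n^\alpha r_n.
\]
Finally, $b_{n,1}\ge\exp(\alpha\sum_{i\le n}1/i)\ge n^\alpha$, so \eqref{basic}
gives $L\|\hat\alpha_n-\alpha\|_2\lesssim r_n$. \qed

\subsection{Proof of Theorem~\ref{thm:unseen}}

In this proof, constants and the meaning of ``large $n$'' may also depend on
$\underline L$, $C$ and $\varepsilon$, but not on $\lambda$ or $p$. Let
$\mu=L\Gamma(1-\alpha)$ and $s=r_n\log(1+\lambda)$, so that $r_n\lesssim s$. The
function $x\mapsto x^{-\alpha}\log x$ decreases for $x\ge e^{1/\alpha}$, so
$r_N\le r_n$ for large $n$. By Theorem~\ref{thm:alpha}, \eqref{distinct} and
Markov's inequality, there is a constant $B$ such that, with probability at
least $1-\varepsilon$,
\[
\max\bigl\{|\hat\alpha_n-\alpha|,\ |n^{-\alpha}K_n-\mu|,\
|N^{-\alpha}K_N-\mu|\bigr\}\le Br_n.
\]
We work on this event. As $r_n\log n\to0$ uniformly, the threshold
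$\tau=C\sqrt{n^{\hat\alpha_n}/\log n}$ satisfies $C/2\le r_n\tau\le2C$ for large
$n$.

If $\log\lambda>\tau$, then $s>C/2$ and $\hat U_{n,\lambda n}=0$, so the error
is at most $K_N\lesssim N^\alpha$. If $\log\lambda\le\tau$, then
$s\le2C+r_n\log2\lesssim1$. Hence $(1+\lambda)^{\hat\alpha_n-\alpha}=1+O(s)$,
and
\[
\frac{\hat U_{n,\lambda n}-U_{n,\lambda n}}{N^\alpha}
=\frac{K_n}{n^\alpha}(1+\lambda)^{\hat\alpha_n-\alpha}-\frac{K_N}{N^\alpha}
=O(s).
\]
In both cases $|\hat U_{n,\lambda n}-U_{n,\lambda n}|\lesssim
N^\alpha\min\{1,s\}$. Since $N\le2\lambda n$, the theorem follows. \qed

\section{Minimax lower bound for the tail-index}\label{app:alpha}

Note that $\delta\to0$ and $t^{-\delta}\to1$. We take $n$ so large that
$\beta>\underline\alpha$; the constants in $\lesssim$ then do not depend on $c$.
Species with $p_j=0$ are ignored.

\subsection{Proof of Proposition~\ref{prp}}

\emph{Part i).} Group the masses $p_j\le t$ according to the intervals
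$(te^{-i},te^{1-i}]$, $i\ge1$. By \eqref{crude}, for $m=1,2$,
\[
\sum_{p_j\le t}p_j\log^m(t/p_j)
\le\sum_{i\ge1}\bar F_p(te^{-i})\,te^{1-i}\,i^2\lesssim t^{1-\alpha}.
\]
These masses have $w_j=p_j\exp\{-(\delta/\beta)\log(t/p_j)\}$, and the others
have $w_j=p_j$. Using $1-e^{-z}\le z$, we get
\[
0\le1-Z\lesssim\delta t^{1-\alpha},\qquad
\sum_{j\ge1}(\sqrt{p_j}-\sqrt{w_j})^2\lesssim\delta^2t^{1-\alpha}=\frac{c^2}{n}.
\]
The first bound gives $1-Z=o(\delta)$, so $e^{-\delta}\le Z\le1$ for large $n$.
Let $\rho=\sum_j\sqrt{p_jq_j}$ be the Hellinger affinity. Then $1-\rho^2$ is the
squared Euclidean distance from the unit vector $\sqrt p$ to the line spanned by
the unit vector $\sqrt q$. This line contains $\sqrt w$, so
$1-\rho^2\lesssim c^2/n$. The affinity of $p^{\otimes n}$ and $q^{\otimes n}$ is
$\rho^n$. The Cauchy-Schwarz inequality, applied to
$|u-v|=|\sqrt u-\sqrt v|(\sqrt u+\sqrt v)$, therefore gives
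\[
\|p^{\otimes n}-q^{\otimes n}\|_{\TV}^2\le1-\rho^{2n}\le n(1-\rho^2)\lesssim c^2.
\]
This proves i) for small $c$.

\emph{Part ii).} Fix $x\in(0,1)$ and put $u=\max\{0,\log(x/t)\}$. Let
$y=t(x/t)^{\beta/\alpha}$ if $x\le t$, and $y=x$ otherwise. Then $w_j>x$ if and
only if $p_j>y$. Thus $\bar F_w(x):=|\{j:w_j>x\}|$ equals $\bar F_p(y)$, and
\[
x\le y<1,\qquad y^{-\alpha}=t^{-\delta}x^{-\beta}e^{-\delta u}.
\]
In particular $h_\alpha(y)\le t^{-\delta}h_\beta(x)$, and \eqref{class} at the
point $y$ gives
\begin{equation}\label{member}
|\bar F_w(x)-Lt^{-\delta}x^{-\beta}|
\le t^{-\delta}\bigl(L'h_\beta(x)+L\,\delta u\,x^{-\beta}\bigr).
\end{equation}
The last term vanishes for $x\le t$. For $x>t$ we have
$t^\alpha\le t^\beta=x^\beta e^{-\beta u}$ and
\[
\log n\le\log(e/t)=\log(e/x)+u\le(1+u)\log(e/x).
\]
Inserting these two bounds in the definition of $\delta$ yields
\[
\delta u\,x^{-\beta}\le c\,u\sqrt{1+u}\,e^{-\beta u/2}\,h_\beta(x)
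\lesssim c\,h_\beta(x).
\]
So the right-hand side of \eqref{member} is at most
$t^{-\delta}(L'+Ac)h_\beta(x)$, where $A$ depends only on $\bA$.

It remains to normalize. We have $\bar F_q(x)=\bar F_w(Zx)$, and
$h_\beta(Zx)\le h_\beta(x)/Z$ because $xh_\beta(x)$ increases on $(0,1)$. Hence
$q\in\cP(\beta,L_q,L_q')$ with
\[
L_q=Lt^{-\delta}Z^{-\beta},\qquad L_q'=(L'+Ac)\,t^{-\delta}Z^{-1}.
\]
As $n\to\infty$, the triple $(\beta,L_q,L_q')$ tends to $(\alpha,L,L'+Ac)$,
which lies in the open set $\bA$ if $c$ is small. \qed

\subsection{Proof of Theorem~\ref{thm:lowalpha}}

Choose $c$ as in Proposition~\ref{prp}. Let $T$ be a function of
$(X_1,\dots,X_n)$, and let $\theta_p,\theta_q$ be real numbers at distance $d$.
The events $\{|T-\theta_p|\ge d/2\}$ and $\{|T-\theta_q|\ge d/2\}$ cover the
sample space, so for large $n$
\begin{equation}\label{lecam}
\PP_p(|T-\theta_p|\ge d/2)+\PP_q(|T-\theta_q|\ge d/2)
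\ge1-\|p^{\otimes n}-q^{\otimes n}\|_{\TV}\ge1-\varepsilon.
\end{equation}
Take $T=\tilde\alpha$, $\theta_p=\alpha$ and $\theta_q=\beta$. Under one of $p$
and $q$, the squared error is at least $\delta^2/4$ with probability at least
$(1-\varepsilon)/2$. Since $t^{-\delta}\to1$, for large $n$ we have
\begin{equation}\label{rate}
\delta^2\ge\frac{c^2}{2}\,t^\gamma\log n
=\frac{c^2}{2}\cdot\frac{(\log n)^{1-\gamma}}{n^\gamma}
\qquad\text{for }\gamma\in\{\alpha,\beta\}.
\end{equation}
Both distributions belong to the model, so the theorem holds with $D=c^2/8$.
\qed

\section{Minimax lower bound for the unseen}\label{app:unseen}

We prove Theorem~\ref{thm:lowunseen} with the same $p$ and $q$. All estimates
are uniform in $\lambda\ge(\log n)^2$. Put
\[
\theta_p=L\Gamma(1-\alpha)N^\alpha,\qquad
\theta_q=L_q\Gamma(1-\beta)N^\beta,\qquad d=\theta_p-\theta_q.
\]
For large $n$ we have $Nt\ge\lambda/\log n\ge\sqrt\lambda\ge e\lambda^{1/3}$.
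Since $Z\ge e^{-\delta}$ and $\Gamma$ decreases on $(0,1]$,
\[
\frac{\theta_q}{\theta_p}
=(Nt)^{-\delta}Z^{-\beta}\,\frac{\Gamma(1-\beta)}{\Gamma(1-\alpha)}
\le(Nt/e)^{-\delta}\le\lambda^{-\delta/3}.
\]
As $\Gamma(1-\alpha)\ge1$ and $1-e^{-z}\ge\frac12\min\{1,z\}$ for $z\ge0$, it
follows that
\begin{equation}\label{gap}
d\ge\frac L6N^\alpha\min\{1,\delta\log\lambda\}\ge\frac L6N^\alpha\delta.
\end{equation}

Apply \eqref{distinct} with sample size $N$, once to $p$ and once to $q$. Since
$\beta<\alpha$, the $L^2$ norms of $K_N-\theta_p$ under $p$ and of
$K_N-\theta_q$ under $q$ are both $O(N^\alpha r_N)$. Since $N\ge n(\log n)^2$,
we have $r_N^2\lesssim n^{-\alpha}(\log n)^{1-2\alpha}=o(\delta^2)$. By
\eqref{gap} and Markov's inequality,
\[
\PP_p(|K_N-\theta_p|>d/4)+\PP_q(|K_N-\theta_q|>d/4)=o(1).
\]

Given an estimator $\tilde U$, apply \eqref{lecam} to $T=\tilde U+K_n$. Because
$\tilde U-U_{n,\lambda n}=T-K_N$, we obtain
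\[
\PP_p(|\tilde U-U_{n,\lambda n}|\ge d/4)
+\PP_q(|\tilde U-U_{n,\lambda n}|\ge d/4)\ge1-\varepsilon-o(1),
\]
where $o(1)$ does not depend on $\tilde U$. For large $n$, one of the two
probabilities is thus at least $1/2-\varepsilon$. On the event in question,
\eqref{gap} and $N\ge\lambda n\ge1$ give
\[
\ell_\beta(\tilde U,U_{n,\lambda n})\ge\ell_\alpha(\tilde U,U_{n,\lambda n})
\ge(L/24)^2\min\{1,\delta^2(\log\lambda)^2\}.
\]
By \eqref{rate}, the theorem holds with $D=(L/24)^2c^2/2$. \qed

\section{The two conditions in Remark~\ref{rmk}}\label{app:ex}

\subsection{Small values of $L$}

Let $\overline L>1$, fix $\alpha\in(\underline\alpha,\overline\alpha)$, and put
$k=\lfloor n^{\alpha/6}\rfloor$ and $L=1/n$. For large $n$, let $p$ consist of a
first group of $k^3$ masses equal to $1/(nk^2)$, a second group of masses
$(L/j)^{1/\alpha}$, $j\ge1$, and one atom carrying the remainder. The first
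group contributes at most
$n^{\alpha/2}\ind\{x<1/n\}\le h_\alpha(x)/\sqrt{\log n}$ to $\bar F_p(x)$. The
other masses contribute $Lx^{-\alpha}$, up to an error of at most
$1\le h_\alpha(x)$. So $p\in\cP(\alpha,1/n,1+1/\sqrt{\log n})$, and $p$ belongs
to the model for large $n$.

The number of draws from the first group is $\mathrm{Binomial}(n,k/n)$, and two
of them coincide with probability at most $1/k$. The second group has total mass
$o(1/n)$. With probability tending to one, $\Pi_n$ therefore consists of one
large block and at least $k/2$ singletons. The equation $S_n(\hat\alpha_n)=0$
then gives
\[
\frac k2\le\sum_{i=1}^{n-1}\frac1{i-\hat\alpha_n}
\le\frac1{1-\hat\alpha_n}+1+\log n.
\]
Hence $\hat\alpha_n\to1\ne\alpha$ in probability. For $\lambda=n^b$, with an
integer $b>\alpha/(1-\alpha)$, we get $\hat U_{n,\lambda n}\ge n^{b-o_P(1)}$,
whereas $U_{n,\lambda n}=O_P(n^{(b+1)\alpha})$ by \eqref{distinct}. The loss
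tends to infinity in probability. So neither estimator is uniformly consistent
over all of $\cM$.

\subsection{Values of $\lambda$ close to one}

Fix $p$ in the model, with $p_1>0$, and let $\lambda=1+1/n$. With $\log\lambda$
in place of $\log(1+\lambda)$, Theorem~\ref{thm:unseen} would give
$\hat U_{n,\lambda n}-U_{n,\lambda n}\to0$ in probability. By \eqref{class},
there is $j=j_n$ with $p_j\asymp1/n$. Condition on the first $n$ draws, and on
the next $n+1$ draws with the labels $1$ and $j$ merged. With probability
bounded away from zero, the first sample contains $1$ but not $j$, and the
merged label occurs at least $np_1/2$ times in the second sample. In that case
$U_{n,\lambda n}$ takes one of two consecutive values, according to whether $j$
is drawn, and each value has conditional probability bounded away from zero.
Every estimator therefore errs by at least $1/2$ with probability bounded away
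from zero.

\begin{thebibliography}{99}\small

\bibitem{BFN} Balocchi, C., Favaro, S. and Naulet, Z. (2022). Bayesian
nonparametric inference for ``species-sampling'' problems. arXiv:2203.06076.

\bibitem{BBO} Ben-Hamou, A., Boucheron, S. and Ohannessian, M.I. (2017).
Concentration inequalities in the infinite urn scheme for occupancy counts and
the missing mass, with applications. \emph{Bernoulli} \textbf{23}, 249--287.

\bibitem{CK} Carpentier, A. and Kim, A.K.H. (2015). Adaptive and minimax optimal
estimation of the tail coefficient. \emph{Statist. Sinica} \textbf{25},
1133--1144.

\bibitem{DR} Dubhashi, D. and Ranjan, D. (1998). Balls and bins: a study in
negative dependence. \emph{Random Structures Algorithms} \textbf{13}, 99--124.

\bibitem{ET} Efron, B. and Thisted, R. (1976). Estimating the number of unseen
species: how many words did Shakespeare know? \emph{Biometrika} \textbf{63},
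435--447.

\bibitem{Eri} Eriksson, E. (2026). The unseen species problem revisited.
arXiv:2602.08769.

\bibitem{FN} Favaro, S. and Naulet, Z. (2023). Near-optimal estimation of the
unseen under regularly varying tail populations. \emph{Bernoulli}
\textbf{29}(4), doi:10.3150/23-BEJ1589. Statements and theorem numbers are
quoted from arXiv:2104.03251.

\bibitem{FCW} Fisher, R.A., Corbet, A.S. and Williams, C.B. (1943). The relation
between the number of species and the number of individuals in a random sample
of an animal population. \emph{J. Anim. Ecol.} \textbf{12}, 42--58.

\bibitem{FV} Franssen, S.E.M.P. and van der Vaart, A.W. (2022). Empirical and
full Bayes estimation of the type of a Pitman-Yor process. arXiv:2208.14255.

\bibitem{GHP} Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the
occupancy problem with infinitely many boxes: general asymptotics and power
laws. \emph{Probab. Surv.} \textbf{4}, 146--171.

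\bibitem{GT} Good, I.J. and Toulmin, G.H. (1956). The number of new species, and
the increase in population coverage, when a sample is increased.
\emph{Biometrika} \textbf{43}, 45--63.

\bibitem{HW} Hall, P. and Welsh, A.H. (1984). Best attainable rates of
convergence for estimates of parameters of regular variation. \emph{Ann.
Statist.} \textbf{12}, 1079--1084.

\bibitem{Kar} Karlin, S. (1967). Central limit theorems for certain infinite urn
schemes. \emph{J. Math. Mech.} \textbf{17}, 373--401.

\bibitem{Nov} Novak, S.Y. (2014). Lower bounds to the accuracy of inference on
heavy tails. \emph{Bernoulli} \textbf{20}, 979--989.

\bibitem{OSW} Orlitsky, A., Suresh, A.T. and Wu, Y. (2016). Optimal prediction
of the number of unseen species. \emph{Proc. Natl. Acad. Sci. USA}
\textbf{113}, 13283--13288.

\bibitem{Pit} Pitman, J. (2006). \emph{Combinatorial Stochastic Processes}.
Lecture Notes in Mathematics 1875. Springer.

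\bibitem{Tsy} Tsybakov, A.B. (2009). \emph{Introduction to Nonparametric
Estimation}. Springer.

\end{thebibliography}

\end{document}
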